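\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Multi-traveling waves in capillary fluids: existence without stability, classification and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
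\maketitle

\begin{abstract}
For the one dimensional Euler-Korteweg system, we show that every chain of kinks and solitons with increasing speeds and matching endstates is the large time profile of a smooth solution. No stability is assumed, and each unstable soliton contributes one free parameter. If no soliton has a critical speed, these are the only smooth solutions that approach the chain at a rate $t^{-\gamma}$, $\gamma>1$, in the uniform norm. The exponent $1$ is optimal: for every $\gamma<1$ we give a pressure law and a chain of two stable kinks which is approached at the rate $t^{-\gamma}$ by a continuum of solutions.
\end{abstract}
\tableofcontents

\section{Introduction}
\paragraph{The Euler-Korteweg model}
An inviscid capillary fluid on the line, with density $\rho>0$ and velocity $v$, is governed by
\begin{equation}\label{EK}
\left\{
\begin{array}{l}
\pt\rho+\px(\rho v)=0,\\
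\pt v+\px\big(v^2/2+g(\rho)\big)=\px\big(K(\rho)\px^2\rho+\frac12K'(\rho)(\px\rho)^2\big),
\end{array}\right.
\end{equation}
where $K>0$ and $g$ are smooth on $(0,\infty)$. With $V=(\rho,v)$ and $G'=g$, this is the hamiltonian system
\[
\pt V=\mF(V):=J\px\delta H[V],\quad J=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\quad
H=\int\frac{\rho v^2+K(\px\rho)^2}2+G(\rho)\,dx .
\]
It is quasilinear, and for general $K$ its Cauchy problem has been solved only locally in time \cite{BDD}. We are interested in the solutions that split into a sum of traveling waves as $t\to+\infty$.

\paragraph{Multi-traveling waves in the literature}
For \eqref{EK}, such solutions were constructed by Audiard \cite{Aud}, who adapted the method of Ming, Rousset and Tzvetkov \cite{MRT} for water waves. His theorem covers linearly stable solitons, possibly preceded by one kink. He points out that other arrangements of stable waves can be handled in the same way, and does not address uniqueness.

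Much more is known for semilinear equations. The compactness method goes back to Merle \cite{Mer}, Martel \cite{Mar} and Martel-Merle \cite{MM06}, and kinks were included by Le Coz and Tsai \cite{LT}. Unstable solitons were reached by C\^ote, Martel and Merle \cite{CMM} with a topological argument, and Combet \cite{Com} showed that each of them produces a free parameter. A classification with no assumption on the rate of convergence is known for generalized KdV equations \cite{Mar,Com} and for a Klein-Gordon equation \cite{CJ}. For Schr\"odinger equations \cite{CF,CSZ} and for the critical wave equation \cite{MM26} an algebraic rate is assumed, and its removal is an open problem. We do not know of an earlier example in which some rate is shown to be necessary.

\paragraph{The traveling waves}
As in \cite{Aud}, a traveling wave is a nonconstant smooth solution $V(x-ct)$, without vacuum, whose derivatives decay exponentially. We use the following facts from \cite{BDDJ} and the appendix of \cite{Aud}.
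\begin{itemize}
\item The endstates are subsonic: $(v_\pm-c)^2<\rho_\pm g'(\rho_\pm)$.
\item Either the endstates differ and $\rho'$ does not vanish (a \emph{kink}), or they are equal to some $V_*=(\rho_*,v_*)$ and $\rho'$ vanishes exactly once (a \emph{soliton}). We center solitons so that they are even.
\item A soliton lies on a smooth branch $c\mapsto V^c$ with the same endstate, and $\partial_cV^c$ decays exponentially with its derivatives.
\end{itemize}
Let $P(c)=\int(\rho^c-\rho_*)(v^c-v_*)dx$. We call the soliton \emph{stable}, \emph{unstable} or \emph{degenerate} according as $P'(c)<0$, $P'(c)>0$ or $P'(c)=0$. For instance $P=(c-v_*)\int(\rho-\rho_*)^2/\rho$, so a soliton at rest relative to the fluid is always unstable.

\paragraph{Main results}
A \emph{chain} is a family of traveling waves $V_1,\dots,V_N$ with speeds $c_1<\dots<c_N$ and $V_k(+\infty)=V_{k+1}(-\infty)$. Given positions $x_k(t)=c_kt+y_k$, set
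\[
S(t,x)=V_1(x-x_1(t))+\sum_{k=2}^N\big(V_k(x-x_k(t))-V_k(-\infty)\big).
\]
After a translation in time we may, and do, assume $y_1\le\dots\le y_N$. Let $\mathcal U$ be the set of indices of the unstable solitons. For $k\in\mathcal U$, the linearization at $V_k$ has a localized eigenfunction $Y_k^-$ with eigenvalue $-\lambda_k<0$ (lemma \ref{onewave}). We denote by $\|\cdot\|_m$ the norm of $\mH^m=H^{m+1}\times H^m$.

\begin{theo}\label{thexist}
For any chain and any $A\in\R^{\mathcal U}$, there are $T_A,\theta>0$ and a smooth solution $\mV_A$ of \eqref{EK} on $[T_A,\infty)$ such that $\|\mV_A(t)-S(t)\|_m=O(e^{-\theta t})$ for all $m$. For $A=0$, the time $T_A$ does not depend on $(y_k)$. If $A\ne A'$ and $\mu=\min\{\lambda_k:A_k\ne A_k'\}$, then for some $\delta>0$, in every $\mH^m$,
\begin{equation}\label{diffA}
\mV_A-\mV_{A'}=\sum_{\lambda_k=\mu}(A_k-A_k')e^{-\mu t}Y_k^-(x-x_k(t))+O(e^{-(\mu+\delta)t}).
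\end{equation}
\end{theo}

By translation in time, $\mV_0$ is defined on $\R^+$ as soon as the gaps $y_{k+1}-y_k$ are large. Thus theorem \ref{thexist} contains the main theorem of \cite{Aud} and removes its stability assumption, including in the degenerate case.

\begin{theo}\label{thclass}
Let $V$ be a solution of \eqref{EK} with $V-S\in C([T,\infty),\mH^6)$. Assume one of the following.
\begin{itemize}
\item[(i)] $V-S$ is bounded in $\mH^6$ and $\|V-S\|_0=O(t^{-\gamma_0})$, where $\gamma_0$ is a constant that depends only on $V_1,\dots,V_N$.
\item[(ii)] $V-S$ is bounded in every $\mH^m$, tends to $0$ in $\mH^0$, and $\|V-S\|_{L^\infty}=O(t^{-\gamma})$ for some $\gamma>1$. If the chain contains a degenerate soliton we require $\gamma>2$.
\end{itemize}
Then there is a unique $A$ such that $V=\mV_A$ for large $t$.
\end{theo}

In particular, without unstable solitons there is exactly one such solution. One would like to assume only that $V-S\to0$. That statement is false, and the exponent $1$ cannot be lowered.

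\begin{theo}\label{thcounter}
Let $K$ be arbitrary and $1/2<\gamma<1$. There are a function $g$, a chain of two kinks, and solutions $(V_\varepsilon)_{\varepsilon\in\R}$ of \eqref{EK} defined for large $t$, no two of which coincide for large $t$, such that
\[
\|V_\varepsilon-S\|_{L^\infty}=O(t^{-\gamma}),\qquad \|V_\varepsilon-S\|_m=O(t^{1/2-\gamma})\ \text{ for all }m.
\]
\end{theo}

\begin{rmq}
The law $g$ is explicit, see \eqref{law}. The two kinks bound an expanding bubble of light fluid. A sound wave arrives from infinity, enters the bubble without reflection, and loses its energy by Doppler effect as it bounces between the receding walls.
\end{rmq}
\begin{rmq}
We do not settle the endpoint $\gamma=1$, nor the range $1<\gamma\le2$ for degenerate solitons. We also do not know whether a rate is needed for chains made of solitons only.
\end{rmq}

\paragraph{Scheme of proof}
We use a localized linearized energy, as in \cite{MM06,Aud}, after a finite rank correction that makes it nonnegative for every type of wave. Higher derivatives are estimated with a vector field that follows the waves. This is a nonlinear version of a commutation argument in \cite{Aud}, and it makes a Newton scheme unnecessary. Theorems \ref{thexist} and \ref{thclass}(i) then follow the strategies of \cite{CMM} and \cite{Com}.

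The optimal exponent needs another idea. Since the waves are subsonic, the localized energy is almost nonincreasing, as was observed for the Gross-Pitaevskii equation in \cite{BGS}. This is the wrong direction for uniqueness. We apply this monotonicity to a dual variable, and obtain a weak norm that grows backward in time with exponent at most $1/2+\delta$. The choice of a weight with slope close to $1/t$ is borrowed from \cite{MM16}. Theorem \ref{thcounter} rests on matched asymptotic expansions.

\paragraph{Plan of the article}
Section \ref{secnot} fixes notations, and section \ref{secen} contains the energy estimates. The linear analysis is in section \ref{seclin}. The three theorems are proved in sections \ref{secex}, \ref{seccl} and \ref{secce}. The appendix deals with the Cauchy problem and with the unstable eigenvalue.

\section{Notations, functional spaces}\label{secnot}
Perturbations are written $U=(r,u)$, the $L^2$ product is $\la\cdot,\cdot\ra$, $\mH^\infty=\bigcap\mH^m$, and $(f\otimes f_1)U=\la U,f_1\ra f$. We write $U=\mO(\phi(t))$ if $\|\pt^jU(t)\|_m\lesssim\phi(t)$ for all $j,m$. The letter $\theta$ stands for a small positive constant. A function is \emph{localized} if it is smooth and decays exponentially with its derivatives. Functions and operators attached to $V_k$ are always translated by $x_k(t)$.

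The Hessian of the energy is
\[
\delta^2H[V]=\begin{pmatrix}a-\px K\px&v\\v&\rho\end{pmatrix},\qquad a=g'-K'\px^2\rho-\tfrac12K''(\px\rho)^2 .
\]
Let $V^a$ be smooth, with bounded derivatives and $\inf\rho^a>0$, and let $f^a=\pt V^a-\mF(V^a)$ be its residual. Then $V^a+U$ solves \eqref{EK} if and only if
\begin{equation}\label{eqU}
\pt U=J\px\delta^2H[V^a]U+\mN(U)-f^a,
\end{equation}
where $\mN$ is at least quadratic. For $\|U\|_2$ small, the usual product rules and interpolation give
\begin{equation}\label{NL}
\|\mN(U)\|_0\lesssim\|U\|_{W^{1,\infty}}\|U\|_2\lesssim\|U\|_2^2\lesssim\|U\|_0^{4/3}\|U\|_6^{2/3}.
\end{equation}

\section{Energy estimates}\label{secen}
Let $b(t,x)$ be a smooth scalar function and $X=\pt+b\px$.

\begin{lemma}\label{identity}
Let $\mL=\delta^2H[V]$ and $M=\mL+bJ$. For $U\in\mH^2$,
\[
\la(\pt M)U,U\ra+2\la MU,J\px\mL U\ra=\int(XK)r_x^2+(Xa)r^2+2(Xv)ru+(X\rho)u^2\,dx-\Gamma(U),
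\]
\[
\text{where}\quad\Gamma(U)=\int b_x\big(3Kr_x^2+ar^2+2vru+\rho u^2\big)+2b_tru+2b_{xx}Krr_x\,dx .
\]
\end{lemma}
\begin{proof}
As $J\px$ is antisymmetric and $J^2=I$, the second term on the left is $2\la bU,\px\mL U\ra$. It remains to multiply by $b$ and integrate the identity
\begin{align*}
2U\cdot\px\mL U={}&K_xr_x^2+a_xr^2+2v_xru+\rho_xu^2\\
&+\px\big(Kr_x^2+ar^2+2vru+\rho u^2-2r(Kr_x)_x\big).\qedhere
\end{align*}
\end{proof}

Consider two solutions that are bounded in $V^a+\mH^4$ and stay away from vacuum. Their difference solves $\pt U=J\px\mL U$, where $\mL$ is an average of Hessians. The lemma applies to this $\mL$ with $b=0$. Since $\la\mL U,U\ra+C\|r\|_{L^2}^2\sim\|U\|_0^2$ and $|\frac d{dt}\|r\|_{L^2}^2|\lesssim\|U\|_0^2$, we get
\begin{equation}\label{lip}
\|U(t)\|_0\le Ce^{C|t-s|}\|U(s)\|_0 .
\end{equation}

\begin{prop}\label{high}
Let $m\ge2$ and $\varphi_m=\sum_{j\le m}\|\pt^jf^a\|_{2m+2}$. Assume that $b$ is bounded, and that $\varphi_m$, as well as $b_t$, $b_x$, $XV^a$ and all their derivatives, are $O(\epsilon(t))$ with $0<\epsilon\le1$. There is $\delta_0>0$, independent of $m$, such that any solution $U\in C^\infty(I,\mH^\infty)$ of \eqref{eqU} with $\|U\|_4\le\delta_0$ satisfies, for $t,T\in I$,
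\begin{multline*}
\|U(t)\|_{2m}^2\lesssim\|U(t)\|_0^2+\|U(T)\|_{2m}^2+\varphi_m(t)^2+\varphi_m(T)^2\\
+\Big|\int_t^T(\epsilon+\|U\|_4)\|U\|_{2m}^2+\epsilon^{-1}\varphi_m^2\,ds\Big| .
\end{multline*}
\end{prop}
\begin{proof}
The smallness of $\delta_0$ only serves to keep $V=V^a+U$ away from vacuum. Let $\bU=(r,r_x,u)$, so that $\|U\|_n\sim\|\bU\|_{H^n}$. A monomial is a product of derivatives of components of $\bU$, with a coefficient that is a smooth bounded function of $(t,x,r)$. We count $\px$ as order one, and $\pt$, $X$, $f^a$ as order two.

By \eqref{eqU} and induction, $X^j\px^l\bU$ is a sum of monomials of total order at most $2j+l$ that involve only space derivatives, plus terms containing $f^a$. A term of total order at most $n+2\le2m+2$ that contains $f^a$ is $O(\varphi_m(1+\|U\|_n))$ in $L^2$. For a product of at least two factors, the Gagliardo-Nirenberg inequalities give
\begin{equation}\label{GN}
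\Big\|\prod\px^{l_i}\bU\Big\|_{L^2}\lesssim\|\bU\|_{W^{k,\infty}}\|\bU\|_{H^n}\quad\text{if }l_i\le n,\ \sum l_i\le n+k,\ k\in\{1,2\}.
\end{equation}

Let $Y=X^mU$. At top order, $\pt(r_x,u)=\mathsf B\px^2(r_x,u)$ with the invertible matrix $\mathsf B=\left(\begin{smallmatrix}0&-\rho\\K&0\end{smallmatrix}\right)$, while $\pt r$ has order one. Using \eqref{GN} with $k=1$, we find that
\[
Y_1\quad\text{and}\quad(\px Y_1,Y_2)-\mathsf B^m\px^{2m}(r_x,u)\quad\text{are }O(\|U\|_{2m-1}+\varphi_m)\text{ in }L^2 .
\]
After interpolation, $Q=\la(\delta^2H[V]+bJ)Y,Y\ra$ therefore satisfies
\begin{equation}\label{Qequiv}
\|U\|_{2m}^2\le CQ+C(\|U\|_0^2+\varphi_m^2),\qquad|Q|\lesssim\|Y\|_0^2\lesssim\|U\|_{2m}^2+\varphi_m^2 .
\end{equation}

Now apply $X^m$ to \eqref{eqU}. This gives $\pt Y=J\px\delta^2H[V]Y+\mathcal R$, and $(\mathcal R_1,\px\mathcal R_1,\mathcal R_2)$ consists of three kinds of terms.
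\begin{itemize}
\item Terms containing $f^a$.
\item Terms from the commutator $[X,\pt-J\px\delta^2H[V^a]]$. It has order two and coefficients $O(\epsilon)$, so these terms are $O(\epsilon(\|U\|_{2m}+\varphi_m))$.
\item Terms of $X^m\mN(U)-\mN'(U)X^mU$. They have at least two factors and total order at most $2m+2$. Each factor has order at most $2m$, since the terms in which $X^m$ falls on a single factor have been subtracted. We apply \eqref{GN} with $k=2$.
\end{itemize}
Hence $\|\mathcal R\|_0\lesssim(\epsilon+\|U\|_4)\|U\|_{2m}+\varphi_m$. Moreover $XK$, $Xa$, $Xv$, $X\rho$ are $O(\epsilon+\|XU\|_2)=O(\epsilon+\|U\|_4)$ in $L^\infty$. Lemma \ref{identity} yields
\[
|Q'|\lesssim(\epsilon+\|U\|_4)\|U\|_{2m}^2+\epsilon^{-1}\varphi_m^2 .
\]
We integrate and use \eqref{Qequiv}.
\end{proof}

\section{Linear estimates}\label{seclin}
\subsection{The case of one traveling wave}
Let $V$ be a wave of speed $c$, and set $L=\delta^2H[V]+cJ$, $\mA=J\px L$, $q(U,U_1)=\la LU,U_1\ra$ and $q(U)=q(U,U)$. Differentiating the profile equation gives $LV'=0$. For a soliton it also gives, with $p=-J(V-V_*)$,
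\begin{equation}\label{rel}
L\partial_cV=p,\quad J\px p=-V',\quad\mA^*p=0,\quad\la p,V'\ra=0,\quad q(\partial_cV)=P'(c).
\end{equation}
We have
\[
q(U)=\int\rho\Big(u+\frac{v-c}\rho r\Big)^2+Kr_x^2+\Big(a-\frac{(v-c)^2}\rho\Big)r^2dx .
\]
The last coefficient has positive limits at $\pm\infty$, so $q$ is the sum of a coercive form and a compact form on $\mH^0$. The Sturm-Liouville operator defined by the last two terms annihilates $\rho'$. By Sturm's theory, $\ker L=\R V'$, and $q$ has no negative direction for a kink and exactly one for a soliton.

\begin{lemma}\label{onewave}
(a) For an unstable soliton there are $\lambda>0$ and localized $Y^\pm$, $\ell^\pm$ with
\[
\mA Y^\pm=\pm\lambda Y^\pm,\quad\mA^*\ell^\pm=\pm\lambda\ell^\pm,\quad\la\ell^\pm,Y^\pm\ra=1,\quad\la\ell^\pm,Y^\mp\ra=\la\ell^\pm,V'\ra=0 .
\]
(b) Let $\mathcal K=\mathrm{span}(V',\partial_cV)$ for a degenerate soliton and $\mathcal K=\R V'$ otherwise. Let $z(U)=(\la U,\ell^+\ra,\la U,\ell^-\ra)$ for an unstable soliton, $z(U)=\la U,p\ra$ for a degenerate one, and $z=0$ otherwise. There is a symmetric operator $\Pi$, a finite sum of tensor products of localized functions, such that $L+\Pi$ vanishes on $\mathcal K$, is coercive on $\mathcal K^\perp\subset\mH^0$, and
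\begin{equation}\label{Pi}
J\px\Pi U=\tau(U)V'+O(|z(U)|)\quad\text{in }\mH^0.
\end{equation}
Here $\tau$ is the product with a localized function, and $\tau(V')=0$.
\end{lemma}
\begin{proof}
The eigenfunctions $Y^\pm$ are constructed in lemma \ref{eigen}. Since $\mA$ is antisymmetric for $q$, we have $q(Y^\pm)=0$. If $q_0=q(Y^+,Y^-)$ were zero, $q$ would vanish on the three dimensional space spanned by $Y^\pm$ and $V'$, which is impossible. We take $\ell^\pm=LY^\mp/q_0$.

For (b), it is enough to make $L+\Pi$ nonnegative with kernel $\mathcal K$. For a kink, take $\Pi=0$. For a soliton we choose a subspace $E$ on which $q$ is nondegenerate and has a negative direction. On the $q$-orthogonal of $E$, the form $q$ is then nonnegative and vanishes only on $\R V'$. In each case below $\Pi$ vanishes on that orthogonal, so only $E$ has to be examined.
\begin{itemize}
\item Stable case: $E=\R\partial_cV$ and $\Pi=C\,p\otimes p$ with $C$ large.
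\item Unstable case: $E=\mathrm{span}(Y^\pm)$ and $\Pi=C(\ell^+\otimes\ell^++\ell^-\otimes\ell^-)$ with $C$ large.
\item Degenerate case: pick a localized $\zeta$ with $\la\zeta,p\ra=1$, and add to it a multiple of $\partial_cV$ so that $q(\zeta)=0$. Take $E=\mathrm{span}(\partial_cV,\zeta)$ and $\Pi=p\otimes p-p\otimes L\zeta-L\zeta\otimes p$. At $s_1\partial_cV+s_2\zeta$, the form $q$ equals $2s_1s_2$ and the form of $L+\Pi$ equals $s_2^2$.
\end{itemize}
Finally \eqref{Pi} follows from $J\px p=-V'$.
\end{proof}

\subsection{Estimates near a chain}\label{secchain}
Let $\chi$ be smooth and nondecreasing, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. We define
\[
b=c_1+\sum_{k<N}(c_{k+1}-c_k)\,\chi(s_k),\qquad s_k=\frac{x-x_k(t)}{x_{k+1}(t)-x_k(t)} .
\]
Then $b=c_k$ within a distance $\gtrsim t$ of $x_k$. The derivatives of $b$ of order $j$ are $O(t^{-j})$, and $\|b_x\|_{L^1}=c_N-c_1$. On $[x_k,x_{k+1}]$ we have
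\begin{equation}\label{bprop}
0\le tb_x\le\chi'(s_k),\qquad b_t=-\xi b_x,\qquad\xi:=c_k+s_k(c_{k+1}-c_k).
\end{equation}
Both $c_k$ and $c_{k+1}$ are subsonic for the state $V_k(+\infty)$. Hence at this state the form $g'r^2+2(v-c)ru+\rho u^2$ is positive definite for all $c\in[c_k,c_{k+1}]$.

We call $V^a$ \emph{admissible} if $V^a-S=\mO(e^{-\theta t})$. Then $f^a$ and $XV^a$ are $\mO(e^{-\theta t})$, and proposition \ref{high} applies with $\epsilon=1/t$. For $V^a=S$, all constants are independent of the ordered shifts $y_k$. Set
\[
\Pi=\sum\Pi_k,\qquad\mL=\delta^2H[V^a]+\Pi,\qquad M=\mL+bJ .
\]
Let $(\Xi_i)$ be the list of the $V_k'$, together with the $\partial_cV_k$ of the degenerate solitons. By parity, they are pairwise orthogonal up to $O(e^{-\theta t})$. For $t$ large,
\begin{gather}
M\Xi_i=\mO(e^{-\theta t}),\qquad(\pt-J\px\mL)\Xi_i=\mO(e^{-\theta t}),\label{Ma}\\
\la MW,W\ra\gtrsim\|W\|_0^2\quad\text{if }W\perp\Xi_i\text{ for all }i,\label{Mb}\\
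\la(\pt M)U,U\ra+2\la MU,J\px\mL U\ra=-\Gamma(U)+O(e^{-\theta t}\|U\|_0^2).\label{Mc}
\end{gather}
Indeed, \eqref{Ma} follows from lemma \ref{onewave}. For \eqref{Mb}, take a partition $\sum_{k=0}^N\phi_k^2=1$ with derivatives $O(1/t)$. For $k\ge1$, $\phi_k$ is supported where $b=c_k$, and $\phi_0$ is supported in the gaps, at a distance $\gtrsim t$ from the waves. Then $\la MW,W\ra=\sum\la M\phi_kW,\phi_kW\ra+o(\|W\|_0^2)$. We use lemma \ref{onewave} for $k\ge1$, and the pointwise positivity above for $k=0$. Finally \eqref{Mc} is lemma \ref{identity}, as the contribution of $\Pi_k$ is $2\la(b-c_k)U,\px\Pi_kU\ra=O(e^{-\theta t}\|U\|_0^2)$.

We gather the components of $z(U)$, for all the waves, in a vector $z=(z_i)$. We let $\nu_i\in\{0,\pm\lambda_k\}$ be the corresponding eigenvalues of $\mA_k^*$, and write $z_k^-=\la U,\ell_k^-\ra$.

\begin{prop}\label{crude}
Let $V^a$ be admissible, $\pt U=J\px\delta^2H[V^a]U+F$ with $U\in C(I,\mH^2)$, and $\omega=\|F\|_0+e^{-\theta t}\|U\|_0$. There is $C_0$ such that for large $t\le T$ in $I$,
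\begin{gather}
z_i'=\nu_iz_i+O(\omega),\label{modes}\\
\|U(t)\|_0\lesssim t^2\Big((T/t)^{C_0}\|U(T)\|_0+\int_t^T(s/t)^{C_0}(|z|+\omega)\,ds\Big).\label{back}
\end{gather}
\end{prop}
\begin{proof}
Equation \eqref{modes} follows from the eigenvalue relations for $\mA_k^*$. Write $U=W+\sum\beta_kV_k'+\sum d_k\partial_cV_k$ with $W\perp\Xi_i$, where $d_k=0$ unless $V_k$ is degenerate. By \eqref{Pi} and \eqref{Ma},
\[
\pt W=J\px\mL W-\sum(\beta_k'+\tau_k(U))V_k'-\sum d_k'\partial_cV_k+O(|z|+\omega)\quad\text{in }\mH^0 .
\]
Differentiating the orthogonality relations gives
\[
|\beta_k'+\tau_k(U)|+|d_k'|\lesssim\|W\|_0+|z|+\omega .
\]
Also $|\tau_k(U)|\lesssim\|W\|_0+|d|+\omega$, because $\tau_k(V_k')=0$. By \eqref{Ma} and \eqref{Mc},
\[
\Big|\frac d{dt}\la MW,W\ra\Big|\lesssim\|W\|_0^2/t+\|W\|_0(|z|+\omega).
\]
Thus $n=\la MW,W\ra^{1/2}+|d|/t+|\beta|/t^2$ satisfies $|n'|\le C_0n/t+C(|z|+\omega)$ almost everywhere. We conclude with $n\lesssim\|U\|_0\lesssim t^2n$.
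\end{proof}

\subsection{A sharp estimate in a weak norm}
Let $\mathcal E=H^1\times H^2$, with dual $\mathcal E^*=H^{-1}\times H^{-2}$.

\begin{prop}\label{sharp}
Take $V^a=S$. Let $W\in C^1([T,\infty),\mH^\infty)$ be orthogonal to the $\Xi_i$ and satisfy
\[
\pt W-J\px\mL W-F\in\mathrm{span}(\Xi_i).
\]
If $\|W\|_0=O(t^{-\kappa})$ and $\|F\|_0=O(t^{-1-\kappa'})$ with $\kappa,\kappa'>1/2$, then $\|W\|_{\mathcal E^*}=O(t^{-\kappa'})$.
\end{prop}
\begin{proof}
The statement does not involve $\chi$. We fix a small $\delta>0$ and choose $\chi$ with $\chi'\le1+\delta$ and $|\chi(s)-s|\le\delta$ on $[0,1]$.

\textit{Step 1: The dual norm.} By \eqref{Ma} and \eqref{Mb}, for large $t$ the operator $\widehat M=M+\sum\Xi_i\otimes\Xi_i$ is coercive on $\mH^0$, and
\begin{equation}\label{almostpos}
\la MU,U\ra\ge-Ce^{-\theta t}\|U\|_0^2 .
\end{equation}
For $\Phi\in\mathcal E$, set $\Psi=\widehat M^{-1}\Phi$ and $Z=J\px\Phi\in\mH^0$, and define a symmetric operator $\mT$ by
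\[
\la\mT\Phi,\Phi\ra=\la\widehat M\Psi,\Psi\ra+D\la MZ,Z\ra .
\]
The constant $D$ is fixed in step 3. The first term is equivalent to $\|\Phi\|_{H^{-1}\times L^2}^2$, so it controls the $\la Z,\Xi_i\ra^2$. Hence for large $t$ this form is equivalent to $\|\Phi\|_{\mathcal E}^2$, and $\mT:\mathcal E\to\mathcal E^*$ is an isomorphism depending smoothly on $t$.

Let $\widetilde W$ minimize $\la\mT^{-1}\widetilde W,\widetilde W\ra$ over $W+\mathrm{span}(\Xi_i)$, and call $n^2$ the minimum. From now on $\Phi=\mT^{-1}\widetilde W$. Then $\Phi\perp\Xi_i$, and $\Phi\in\mH^\infty$ by elliptic regularity. As $W\perp\Xi_i$, we have $n\sim\|\Phi\|_{\mathcal E}\sim\|\widetilde W\|_{\mathcal E^*}\sim\|W\|_{\mathcal E^*}$.

\textit{Step 2: Its derivative.} By \eqref{Ma}, $\widetilde W$ solves the same equation as $W$ up to an error $O(e^{-\theta t}n)$. Since $\Phi\perp\Xi_i$,
\[
(n^2)'=-\big[\la(\pt\mT)\Phi,\Phi\ra+2\la\mT\Phi,\mL J\px\Phi\ra\big]+O(n\|F\|_0+e^{-\theta t}n^2).
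\]
The bracket equals
\[
-\big[\la(\pt\widehat M)\Psi,\Psi\ra+2\la\widehat M\Psi,J\px\mL\Psi\ra\big]+D\big[\la(\pt M)Z,Z\ra+2\la MZ,J\px\mL Z\ra\big].
\]
From $\la\Psi,\widehat M\Xi_i\ra=0$ and \eqref{Ma} we get $\la\Psi,\Xi_i\ra=O(e^{-\theta t}n)$. So we may replace $\widehat M$ by $M$ here, and \eqref{Mc} gives
\begin{equation}\label{dn}
(n^2)'=-\Gamma(\Psi)+D\,\Gamma(Z)+O(n\|F\|_0+e^{-\theta t}n^2).
\end{equation}

\textit{Step 3: The flux terms.} Let $\psi=tb_x\in[0,1+\delta]$ and $e_c(U)=Kr_x^2+ar^2+2(v-c)ru+\rho u^2$. By \eqref{bprop},
\[
t\,\Gamma(U)=\int\psi\big(e_\xi(U)+2Kr_x^2\big)dx+O(\|U\|_0^2/t).
\]
On the support of $\psi$ the coefficients are constant up to $O(e^{-\theta t})$, and the forms $e_\xi$, $e_b$ are positive definite. There we also have $e_\xi\le(1+C\delta)e_b$ with $C$ independent of $\delta$, because $|b-\xi|\lesssim\delta$. In particular
\begin{equation}\label{GZ}
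\int\psi|Z|^2\le Ct\,\Gamma(Z)+o(n^2).
\end{equation}
Apply \eqref{almostpos} to $(1+2\delta-\psi)^{1/2}\Psi$. The weight has derivative $O(1/t)$ and is constant near the waves, so
\[
\int\psi\,e_b(\Psi)\le(1+2\delta)\la M\Psi,\Psi\ra+o(n^2)\le(1+2\delta)n^2+o(n^2).
\]
It remains to bound $\int\psi r_x^2$, where $\Psi=(r,u)$. Note that $\|\Psi\|_2\lesssim\|\Phi\|_{\mathcal E}\lesssim n$. Let $w=(v-b)/\rho$. Eliminating $u$ from $\widehat M\Psi=\Phi$ gives, on the support of $\psi$ and up to exponentially small terms,
\[
(a-\rho w^2)r-(Kr_x)_x=\Phi_1-w\Phi_2 .
\]
There $a-\rho w^2\gtrsim1$, and the derivatives of all coefficients are $O(1/t)$. Differentiate, multiply by $\psi r_x$ and integrate. Since $|\px\Phi|=|Z|$, we obtain $\int\psi r_x^2\le C\int\psi|Z|^2+o(n^2)$. The constants here and in \eqref{GZ} do not depend on $D$. For $D$ large and then $t$ large, we thus have
\[
t\big(\Gamma(\Psi)-D\,\Gamma(Z)\big)\le(1+C\delta)n^2 .
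\]

\textit{Conclusion.} Fix $\nu$ with $1/2<\nu<\min(\kappa,\kappa')$, and choose $\delta$ so that $1+C\delta<2\nu$. By \eqref{dn}, $(t^\nu n)'\ge-Ct^\nu\|F\|_0$ almost everywhere. As $t^\nu n\to0$, integration over $[t,\infty)$ gives $n=O(t^{-\kappa'})$.
\end{proof}

\section{Construction of the multi-traveling waves}\label{secex}
\begin{prop}\label{exact}
Let $V^a$ be admissible with $f^a=\mO(e^{-\nu t})$, and let $0<\mu<\nu$. There are $T_0$ and a solution $V$ of \eqref{EK} on $[T_0,\infty)$ such that $V-V^a=\mO(e^{-\mu t})$.
\end{prop}
\begin{proof}
Let $\mu_2=\min(\nu,2\mu,\mu+\theta)$, and pick $\mu_1\in(\mu,\mu_2)$ different from all the $\lambda_k$. Set $I=\{k\in\mathcal U:\lambda_k>\mu_1\}$ and $z_I=(z_k^-)_{k\in I}$. Let $T>T_0$ and let $\sigma$ be in the closed unit ball of $\R^I$. We choose $U(T)\in\mathrm{span}(Y_k^-)_{k\in I}$ so that $z_I(T)=e^{-\mu_1T}\sigma$, and solve \eqref{eqU} backward by lemma \ref{cauchy}. Let $(t_\sigma,T]\subset(T_0,T]$ be the largest interval on which the solution exists and
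\begin{equation}\label{boot}
\|U(t)\|_6\le e^{-\mu t},\qquad|z_I(t)|\le e^{-\mu_1t}.
\end{equation}

On this interval $\omega\lesssim e^{-\mu_2t}$ by \eqref{NL}. The other components of $z$ have $\nu_i>-\mu_1$, so integrating \eqref{modes} from $T$ gives $|z|\lesssim e^{-\mu_1t}$. Then \eqref{back} gives $\|U\|_0\lesssim t^2e^{-\mu_1t}$. We apply proposition \ref{high} and Gronwall's lemma. The kernel $C_m(1/s+e^{-\mu s})$ only produces a factor $(s/t)^{C_m}$, so
\begin{equation}\label{unif}
\|U(t)\|_{2m}\lesssim t^2e^{-\mu_1t}\quad\text{for all }m,
\end{equation}
uniformly in $T$, $\sigma$ and $T_0$ large. Thus the solution extends beyond $t_\sigma$, and for $T_0$ large the first inequality of \eqref{boot} is strict. If $t_\sigma>T_0$, the second one is therefore an equality at $t_\sigma$. Whenever it is an equality,
\[
\frac d{dt}\big(e^{2\mu_1t}|z_I|^2\big)\le-2\min_{k\in I}(\lambda_k-\mu_1)+Ce^{(\mu_1-\mu_2)t}<0 .
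\]
Suppose that $t_\sigma>T_0$ for every $\sigma$. This transversality and the continuity of the flow show that $t_\sigma$ is continuous, and that $t_\sigma=T$ when $|\sigma|=1$. Then $\sigma\mapsto e^{\mu_1t_\sigma}z_I(t_\sigma)$ retracts the ball onto its boundary, contrary to Brouwer's theorem. So $t_\sigma=T_0$ for some $\sigma$. If $I$ is empty this holds with no topological argument.

We now let $T\to\infty$. By \eqref{unif} and the equation, all derivatives of these solutions are uniformly bounded. By Ascoli's theorem a subsequence converges locally, with its derivatives, to a solution on $[T_0,\infty)$ that satisfies \eqref{unif}. The bounds on its time derivatives follow from \eqref{eqU}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thexist}]
The proposition with $V^a=S$ gives $\mV_0$, with $T_0$ independent of $(y_k)$. Order $\mathcal U$ by nondecreasing $\lambda_k$, and introduce the parameters one at a time. Suppose that the solution $\mV$ attached to the parameters preceding $A_k$ has been chosen. If $A_k=0$ we keep it. Otherwise we set
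\[
V^a=\mV+A_ke^{-\lambda_kt}Y_k^-(x-x_k(t)).
\]
This function is admissible. Since $\mV-V_k$ is exponentially small in time within a distance $\gtrsim t$ of $x_k$, and $\mA_kY_k^-=-\lambda_kY_k^-$, its residual is $\mO(e^{-(\lambda_k+2\delta)t})$ for some $\delta>0$. The proposition gives a solution equal to $V^a+\mO(e^{-(\lambda_k+\delta)t})$. The last solution obtained is $\mV_A$. The constructions of $\mV_A$ and $\mV_{A'}$ agree until the first index where $A$ and $A'$ differ, which gives \eqref{diffA}.
\end{proof}

\section{Proof of the classification}\label{seccl}
The uniqueness of $A$ follows from \eqref{diffA}.

\subsection{Fast convergence: case (i)}
We take $\gamma_0=\max(13,C_0+2)$, where $C_0$ is the constant of proposition \ref{crude} for $V^a=S$.

\textit{Step 1: Exponential convergence.} Let $U=V-S$. By \eqref{NL}, $\omega\lesssim t^{-\gamma_0/3}\|U\|_0+e^{-\theta t}$. Fix $\delta>0$ with $2\delta$ smaller than $\theta$ and all the $\lambda_k$. For $\eta\in(0,1]$ and $T_1$ large, set
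\[
w(t)=e^{-\delta t}+\eta t^{-\gamma_0},\qquad B=\sup_{t\ge T_1}\|U(t)\|_0/w(t)<\infty .
\]
We integrate \eqref{modes} from $+\infty$ if $\nu_i\ge0$, and from $T_1$ otherwise. This gives $|z|\lesssim Bt^{1-\gamma_0/3}w+C(T_1)e^{-2\delta t}$. Then \eqref{back} with $T\to\infty$ yields
\[
\|U(t)\|_0\lesssim Bt^{4-\gamma_0/3}w(t)+C(T_1)t^2e^{-2\delta t},
\]
with an implicit constant independent of $\eta$ and $T_1$. For $T_1$ large we deduce $B\le B/2+C'(T_1)$. Letting $\eta\to0$, we get $\|U\|_0=O(e^{-\delta t})$.

\textit{Step 2: Identification.} For $A\in\R^{\mathcal U}$, let $\mu(A)>0$ be the supremum of the $\mu$ such that $U=V-\mV_A$ is $O(e^{-\mu t})$ in $\mH^0$. If $\mu(A)=\infty$, then $U=0$ by \eqref{lip}.

Assume that $\mu=\mu(A)$ is finite, and use proposition \ref{crude} with $V^a=\mV_A$. By \eqref{NL}, $\omega=O(e^{-\mu't})$ for some $\mu'>\mu$, and we may assume that no $\lambda_k$ lies in $(\mu,\mu']$. From \eqref{modes} and the known decay of $z$, all the $z_i$ are $O(e^{-\mu't})$, except that
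\[
z_k^-=B_ke^{-\mu t}+O(e^{-\mu't})\quad\text{when }\lambda_k=\mu .
\]
If there is no nonzero $B_k$, then \eqref{back} gives $\|U\|_0=O(t^2e^{-\mu't})$, which contradicts the definition of $\mu$. Hence $\mu$ is one of the $\lambda_k$. Let $A'$ be obtained by adding $B_k$ to $A_k$ whenever $\lambda_k=\mu$. By \eqref{diffA}, $\mu(A')\ge\mu$, and equality is impossible since the corresponding coefficients $B_k$ would all vanish. So $\mu(A')>\mu(A)$. After at most $\#\mathcal U$ such steps, $\mu(A)=\infty$.\qed

\subsection{Slow convergence: case (ii)}
We write $O(t^{-\kappa+})$ for a quantity that is $O(t^{-\kappa+\delta})$ for all $\delta>0$. Suppose that a function is bounded in every $\mH^m$. By interpolation, a bound $O(t^{-\kappa+})$ in $L^\infty$ extends to $W^{1,\infty}$, and such a bound in $\mathcal E^*$ or $\mH^0$ extends to every $\mH^m$. We call \emph{exponent} of such a function the supremum of the $\kappa\ge0$ for which it is $O(t^{-\kappa})$ in $\mH^0$.

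\textit{Step 1: A first rate in $\mH^0$.} Let $U=V-S$. The derivatives of $b$ are bounded in $L^1_x$, so $|\Gamma(U)|\lesssim\|U\|_{W^{1,\infty}}^2$. Also $\la MU,J\px\Pi U\ra=O(\|U\|_{L^\infty}^2)$. By \eqref{Mc}, \eqref{NL} and \eqref{Mb},
\[
\Big|\frac d{dt}\la MU,U\ra\Big|\lesssim\|U\|_{W^{1,\infty}}^2+\|U\|_{W^{1,\infty}}\|U\|_2^2+e^{-\theta t},\qquad\|U\|_0^2\lesssim\la MU,U\ra+C\|U\|_{L^\infty}^2 .
\]
We integrate from infinity, where $\la MU,U\ra$ vanishes. If the exponent $\kappa_0$ of $U$ is finite, we get $2\kappa_0\ge\min(2\gamma-1,2\kappa_0+\gamma-1)$. Therefore $\kappa_0\ge\gamma-1/2>1/2$.

\textit{Step 2: Modulation.} Let $\widetilde S$ be defined like $S$, with the profiles $\widetilde V_k=V_k^{c_k+d_k}(x-x_k-\beta_k)$, where $d_k=0$ unless $V_k$ is degenerate. By the implicit function theorem, for large $t$ there are smooth $\beta(t),d(t)=O(\|U\|_{L^\infty})$ such that $W=V-\widetilde S$ is orthogonal to the $\Xi_i$. Then $W$ is bounded in every $\mH^m$, is $O(t^{-\gamma})$ in $L^\infty$, and has an exponent $\kappa\ge\kappa_0$. It satisfies
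\[
\pt W=\mF(\widetilde S+W)-\mF(\widetilde S)+\sum\big((\beta_k'-d_k)\px\widetilde V_k-d_k'\partial_c\widetilde V_k\big)+O(e^{-\theta t})\quad\text{in }\mH^0 .
\]
Differentiating the orthogonality relations, we get
\begin{equation}\label{mod}
|\beta'-d|+|d'|\lesssim\|W\|_2+e^{-\theta t}.
\end{equation}

\textit{Step 3: The exponent is infinite.} Assume $\kappa<\infty$. Since $\beta,d=O(t^{-\gamma})$, \eqref{NL} and \eqref{mod} give
\[
\pt W=J\px\delta^2H[S]W+\sum\eta_i\Xi_i+F,\qquad\eta_i=O(t^{-\kappa+}),\quad\|F\|_0=O(t^{-\kappa-\gamma+}).
\]
We have $z(\Xi_i)=O(e^{-\theta t})$. As in \eqref{modes}, the components of $z(W)$ thus solve $z_i'=\nu_iz_i+O(t^{-\kappa-\gamma+})$, and they tend to $0$. They are $O(t^{-\kappa-\gamma+})$ if $\nu_i\ne0$. They are $O(t^{1-\kappa-\gamma+})$ if $\nu_i=0$, which occurs only for degenerate solitons. By our assumption on $\gamma$, both $F$ and $z$ are $O(t^{-1-\kappa'})$ for some $\kappa'>\kappa$.

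By \eqref{Pi}, proposition \ref{sharp} applies and gives $\|W\|_{\mathcal E^*}=O(t^{-\kappa'})$. By interpolation $\kappa\ge\kappa'$, a contradiction. So $W$ decays faster than any power of $t$. By \eqref{mod}, so do $d$ and then $\beta$, and we are in case (i).\qed

\section{Slowly converging solutions}\label{secce}
\subsection{The two kinks}
For $R>1$, let
\begin{equation}\label{law}
g(\rho)=k_R(\rho-1)(\rho-R)(2\rho-1-R)-\frac1{2\rho^2},\qquad k_R=\frac{R+1}{R^3(R-1)} .
\end{equation}
Let $\rho_2$ solve $\sqrt K\rho_2'=\sqrt{k_R}(\rho_2-1)(R-\rho_2)$, increasing from $1$ to $R$. Then $K\rho_2''+\frac12K'(\rho_2')^2=g(\rho_2)+1/(2\rho_2^2)$. Hence $V_2=(\rho_2,v_2)$, with $v_2=1-1/\rho_2$, is a kink of speed $c_2=1$. Its mirror image $V_1(x)=(\rho_2,-v_2)(-x)$ has speed $c_1=-1$. We take $y_1=y_2=0$. The three constant states of this chain are
\[
\overline V_0=(R,1/R-1),\qquad\overline V_1=(1,0),\qquad\overline V_2=(R,1-1/R).
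\]
They occupy the cones $\Omega_0=\{x\le-t\}$, $\Omega_1=\{|x|\le t\}$ and $\Omega_2=\{x\ge t\}$ of $\{t\ge0\}\setminus\{0\}$. The sound speed $\sqrt{\rho g'}$ is $1$ at $\overline V_0$ and $\overline V_2$, and $s=\sqrt{1+(R^2-1)/R^3}$ at $\overline V_1$. Define $\alpha$ by
\begin{equation}\label{alpha}
\Big(\frac{s+1}{s-1}\Big)^{1-\alpha}=\frac{Rs+1}{Rs-1}.
\end{equation}
As $R\to\infty$, $s\to1$ and $\alpha\to1^-$. We fix $R$ so that $2\alpha-1\ge\gamma$. In particular $1/2<\alpha<1$.

Let $h$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and let $\mathcal S$ be the Schwartz class. For a kink $V$, let $[V]=V_+-V_-$, and let $B_\pm$ be the values of $\left(\begin{smallmatrix}g'&v-c\\v-c&\rho\end{smallmatrix}\right)$ at its endstates $V_\pm$.

\begin{lemma}\label{inner}
Let $\varrho\in\mathcal S$, $Z_\pm\in\R^2$ and $\eta\in\R$. The equation $J\px LZ+\eta V'=\varrho$ has a solution $Z\in(1-h)Z_-+hZ_++\mathcal S$ if and only if
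\begin{equation}\label{jump}
B_-Z_--B_+Z_+-\eta J[V]=e,\qquad[V]\cdot B_+Z_+-\eta[\rho][v]=e',
\end{equation}
where $e\in\R^2$ and $e'\in\R$ depend linearly on $\varrho$, and only on $\varrho$.
\end{lemma}
\begin{proof}
After integration, the equation reads
\[
LZ=B_+Z_+-\eta J(V-V_+)-J\int_x^\infty\varrho .
\]
The first condition says that both sides have the same limit at $-\infty$. The second says that the right-hand side is orthogonal to $V'$, because $\la J(V-V_+),V'\ra=[\rho][v]$. These conditions are also sufficient, as $L$ maps $\mathcal S$ onto $\mathcal S\cap(V')^\perp$.
\end{proof}

In $\Omega_i$, long waves obey $\pt O+\mathsf A_i\px O=0$, where $\mathsf A_i=\left(\begin{smallmatrix}v&\rho\\g'&v\end{smallmatrix}\right)$ at $\overline V_i$. For $\mu>0$ we have the homogeneous solutions
\begin{equation}\label{free}
\begin{gathered}
O_1=a_+(st-x)^{-\mu}\binom1s+a_-(st+x)^{-\mu}\binom1{-s},\\
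O_0=a_0(t/R-x)^{-\mu}\binom R1,\qquad O_2=a_2(t/R+x)^{-\mu}\binom R{-1}.
\end{gathered}
\end{equation}
At the kink $V_k$ we impose \eqref{jump} with $Z_-=O_{k-1}(1,c_k)$, $Z_+=O_k(1,c_k)$ and $\eta=\eta_k$. This is a linear system $(\Sigma_\mu)$ of six equations in the unknowns $a_0,a_\pm,a_2,\eta_1,\eta_2$.

\begin{lemma}\label{disp}
The system $(\Sigma_\mu)$ is invertible for $\mu\ne\alpha$. For $\mu=\alpha$, the homogeneous system has a solution with $a_+=-a_-=1$ and $\eta_1=\eta_2=0$.
\end{lemma}
\begin{proof}
Consider the homogeneous system. At the right kink,
\[
[V]=(1-1/R)\binom R1,\qquad B_+\binom R{-1}=(1+1/R)\binom1{-R},\qquad B_-=\begin{pmatrix}s^2&-1\\-1&1\end{pmatrix}.
\]
Thus $[V]\cdot B_+Z_+=0$, and the second condition in \eqref{jump} means $\eta_2=0$. The first one then has a unique solution $a_2$ if $(R,1)\cdot B_-Z_-=0$, and none otherwise. This condition reads
\[
a_+(s-1)^{1-\mu}(Rs+1)+a_-(s+1)^{1-\mu}(Rs-1)=0 .
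\]
By symmetry, the left kink gives $\eta_1=0$, determines $a_0$, and imposes the same equation with $a_+$ and $a_-$ exchanged. These two equations are dependent exactly when their two positive coefficients are equal, that is when $\mu=\alpha$.
\end{proof}

The vanishing of $\eta_k$ is the reason for the choice \eqref{law}. A nonzero $\eta_k$ at order $\alpha$ would shift the kink by a multiple of $t^{1-\alpha}$, and destroy the convergence to $S$.

\subsection{Construction of an approximate solution}
\begin{prop}\label{approx}
For each $\varepsilon\in\R$ there is $V^a$, defined for large $t$, with $f^a=\mO(t^{-n})$ for all $n$, and
\begin{gather*}
V^a-S=\mO(t^{1/2-\alpha}),\qquad\|V^a-S\|_{L^\infty}=O(t^{1-2\alpha}),\qquad XV^a=\mO(1/t),\\
v^a(t,0)=2\varepsilon s^{1-\alpha}t^{-\alpha}+o(t^{-\alpha}).
\end{gather*}
Moreover, all derivatives of $\px V^a$, including $\px V^a$ itself, are $O(t^{-1-\alpha})$ where $|x\pm t|\ge t/4$ for both signs.
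\end{prop}
\begin{proof}
Let $\Lambda=\{n\alpha+m:n\ge1,\ m\ge0\text{ integers}\}$. This set is discrete and stable under addition and under $\mu\mapsto\mu+1$. Its elements other than $\alpha$ are at least $2\alpha>1$. Set
\[
\beta_k=\sum_{\mu\in\Lambda\setminus\{\alpha\}}\eta_{k,\mu}\frac{t^{1-\mu}}{1-\mu},\qquad z_k=x-c_kt-\beta_k(t),
\]
and $h_0=1-h(z_1)$, $h_1=h(z_1)-h(z_2)$, $h_2=h(z_2)$. We look for a formal solution
\begin{equation}\label{ansatz}
V_1(z_1)+V_2(z_2)-\overline V_1+\sum_{\mu\in\Lambda}\Big(\sum_{i=0}^2h_iO_{i,\mu}(t,x)+\sum_{k=1}^2t^{-\mu}\zeta_{k,\mu}(z_k)\Big).
\end{equation}
Here $\zeta_{k,\mu}\in\mathcal S$, and $O_{i,\mu}$ is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $-\mu$. Such a function is $\mO(t^{1/2-\mu})$.

\textit{Step 1: Form of the residual.} Truncate the sums, and let $E_i$ be the residual of $\overline V_i+\sum_\mu O_{i,\mu}$. By Taylor's formula it has an expansion $E_i\sim\sum_{\mu\in\Lambda}E_{i,\mu}$ in homogeneous functions of degrees $-\mu-1$, and
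\begin{equation}\label{outer}
E_{i,\mu}=(\pt+\mathsf A_i\px)O_{i,\mu}+\text{terms determined by the indices}<\mu .
\end{equation}
The residual of \eqref{ansatz} is $\sum h_iE_i+\sum\varrho_k(t,z_k)$, up to an error that is $\mO(t^{-n})$ for all $n$, where $\varrho_k$ decays rapidly in $z_k$. To expand $\varrho_k$, we apply Taylor's formula to the $O_{i,\mu}$ at the point $(t,c_kt)$, with increment $z_k+\beta_k$. Each derivative gains $t^{-1}$, and $\beta_k/t$ is a sum of powers $t^{-\mu}$ with $\mu\in\Lambda$. Hence $\varrho_k\sim\sum_{\mu\in\Lambda}t^{-\mu}\varrho_{k,\mu}$ in $\mathcal S$, with
\begin{equation}\label{innereq}
\varrho_{k,\mu}=-J\px L_kZ-\eta_{k,\mu}V_k'+\text{terms determined by the indices}<\mu,
\end{equation}
\[
Z=(1-h)O_{k-1,\mu}(1,c_k)+hO_{k,\mu}(1,c_k)+\zeta_{k,\mu}.
\]
These expansions may be differentiated term by term. For $\mu=\alpha$ there are no terms of lower index.

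\textit{Step 2: Induction.} We choose the coefficients in increasing order of $\mu$, so that $E_{i,\mu}=0$ on $\Omega_i$ and $\varrho_{k,\mu}=0$. For $\mu=\alpha$, we take $\varepsilon$ times the solution of lemma \ref{disp}, and $\zeta_{k,\alpha}$ is given by lemma \ref{inner}.

Let $\mu>\alpha$. After diagonalization, $E_{i,\mu}=0$ consists of equations $(\pt+\sigma\px)w=F$, with $F$ smooth and homogeneous of degree $-\mu-1$. Each has a solution of degree $-\mu$ that is smooth up to the boundary of $\Omega_i$:
\begin{itemize}
\item In $\Omega_1$ we have $\sigma=\pm s$. Writing $w=t^{-\mu}\phi(x/t)$ gives a linear differential equation for $\phi$, which is nonsingular on $[-1,1]$ because $s>1$.
\item In $\Omega_2$, for $\sigma=2-1/R>1$, take $w=-\int_0^\infty F(t+\tau,x+\sigma\tau)d\tau$. For $\sigma=-1/R$, stop this integral when the characteristic meets $x=t$.
\item The cone $\Omega_0$ is symmetric to $\Omega_2$.
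\end{itemize}
To these particular solutions we add \eqref{free}. By lemma \ref{disp}, the amplitudes and the $\eta_{k,\mu}$ can be chosen so that the conditions \eqref{jump} associated with \eqref{innereq} hold. Lemma \ref{inner} then gives $\zeta_{k,\mu}$. Finally, we extend $O_{i,\mu}$ outside $\Omega_i$ as a smooth homogeneous function.

\textit{Step 3: Summation.} The function $E_{i,\mu}$ vanishes to infinite order on the lines $x=\pm t$ that bound $\Omega_i$, and the support of $h_i$ stays within a bounded distance of $\Omega_i$. So $h_iE_{i,\mu}=\mO(t^{-n})$ for all $n$. Thus the residual of a long enough truncation is $\mO(t^{-n})$, for any given $n$. We sum \eqref{ansatz} and $\beta_k$ by Borel's method, multiplying the term of index $\mu$ by $h(t-t_\mu)$ with $t_\mu\to\infty$ fast enough. This defines $V^a$.

The stated bounds are read off \eqref{ansatz}, using $\beta_k=O(t^{1-2\alpha})$. For $XV^a$, note that $Xz_k=-\beta_k'=O(t^{-2\alpha})$ where $b=c_k$, and that $XO_{i,\mu}=\mO(t^{-1/2-\mu})$.
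\end{proof}

\subsection{Proof of theorem \ref{thcounter}}
We first prove \eqref{back} for this $V^a$, with $z=0$ and $\omega=\|F\|_0$. Here $\Pi=0$, $\mL=\delta^2H[V^a]$ and $M=\mL+bJ$. Differentiation of $\pt V^a=\mF(V^a)+f^a$, and this equation itself, give
\[
(\pt-J\px\mL)\px V^a=\px f^a,\qquad M\px V^a=J(XV^a-f^a).
\]
Let $\phi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$, and redefine $\Xi_k=\phi(x/t-c_k)\px V^a$. The commutators with the cutoff are $\mO(t^{-1}\cdot t^{-1-\alpha}\cdot t^{1/2})$. Hence
\[
(\pt-J\px\mL)\Xi_k=\mO(t^{-2}),\qquad M\Xi_k=\mO(1/t).
\]
As $V^a-S$ and $\Xi_k-V_k'$ tend to $0$ in every $\mH^m$, \eqref{Mb} still holds. By lemma \ref{identity}, the left-hand side of \eqref{Mc} is $O(\|U\|_0^2/t)$.

Let $\pt U=J\px\mL U+F$, and write $U=W+\sum\sigma_k\Xi_k$ with $W\perp\Xi_k$. As in proposition \ref{crude},
\begin{gather*}
|\sigma'|\lesssim\|W\|_0+|\sigma|/t^2+\|F\|_0,\\
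\Big|\frac d{dt}\la MW,W\ra\Big|\lesssim\|W\|_0\big(\|W\|_0/t+|\sigma'|/t+|\sigma|/t^2+\|F\|_0\big).
\end{gather*}
So $n=\la MW,W\ra^{1/2}+|\sigma|/t$ satisfies $|n'|\le C_0n/t+C\|F\|_0$, and \eqref{back} follows.

Now solve \eqref{eqU} backward from $U(T)=0$. Suppose that $\|U(t)\|_6\le t^{-j}$ on an interval ending at $T$, where $j>3$ is large compared with $C_0$ and with the constant of proposition \ref{high} for $m=3$. Then $\|\mN(U)-f^a\|_0\lesssim t^{-2j}$, and \eqref{back} gives $\|U\|_0\lesssim t^{3-2j}$. Proposition \ref{high} with $\epsilon=1/t$ and Gronwall's lemma give $\|U\|_6\lesssim t^{3-2j}$, and keep the higher norms finite. This improves the assumed bound for $t\ge T_0$, with $T_0$ independent of $T$. So the solution exists on $[T_0,T]$.

Repeating the argument with $2j-3$ in place of $j$, we obtain every power of $t$ in $\mH^6$, and then in every $\mH^m$ by proposition \ref{high}. All these bounds are uniform in $T$. Letting $T\to\infty$ as in section \ref{secex}, we get a solution $V_\varepsilon=V^a+\mO(t^{-n})$ for all $n$. Since $\alpha>2\alpha-1\ge\gamma$, it has the required decay. Finally $t^\alpha v_\varepsilon(t,0)\to2\varepsilon s^{1-\alpha}$, so different values of $\varepsilon$ give different solutions.\qed

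\appendix
\section{Complements}
\paragraph{The Cauchy problem}
We use the following special case of the results of \cite{BDD}. An $\mH^\infty$ perturbation of a constant state, with $\inf\rho>0$, generates a unique local solution in the same class. It can be continued in both time directions as long as its Sobolev norms and $1/\rho$ stay bounded. The two limits of a chain need not be connected by a single wave, so we need a small extension.

\begin{lemma}\label{cauchy}
Let $V^0\in S(T)+\mH^\infty$ with $\inf\rho^0>0$. There is a unique solution with $V(T)=V^0$ and $V-V^0\in C^\infty([T-\tau,T+\tau],\mH^\infty)$. Here $\tau>0$ depends only on $\inf\rho^0$, $\|V^0\|_{L^\infty}$ and finitely many Sobolev norms of $\px V^0$. The solution depends continuously on $V^0$.
\end{lemma}
\begin{proof}
Let $V^{0,n}=V^0+(V^0(-\infty)-V^0(+\infty))h(x/n-2)$, with $h$ as in section \ref{secce}. This is an $\mH^\infty$ perturbation of a constant. For large $n$ its density is bounded below, and $\px V^{0,n}$ is bounded in every $\mH^m$, uniformly in $n$. Let $V^{0,n}+U$ be the corresponding solution. We apply proposition \ref{high} with $V^a=V^{0,n}$, $b=0$ and $\epsilon=1$.

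As long as $\|U\|_4\le\delta_0$ and $|t-T|\le1$, we have $\|U\|_0\lesssim|t-T|$ and $\|U\|_{2m}\le C_m$. Interpolation between $\mH^0$ and $\mH^6$ gives $\|U\|_4\lesssim|t-T|^{1/3}$. So the solutions exist and are bounded on an interval independent of $n$, and we pass to the limit by Ascoli's theorem. Uniqueness and continuity follow from \eqref{lip} and interpolation.
\end{proof}

\paragraph{The unstable eigenvalue}
Spectral instability when $P'(c)>0$ is known from Evans function computations \cite{BDDJ}. We give a direct proof, in the spirit of Pontryagin's theorem on invariant nonpositive subspaces.

\begin{lemma}\label{eigen}
If $P'(c)>0$, then $\mA$ has real eigenvalues $\pm\lambda\ne0$ with localized eigenfunctions.
\end{lemma}
\begin{proof}
Let $E=\{U\in\mH^0:\la U,p\ra=\la U,V'\ra=0\}$. By \eqref{rel}, $\mH^0$ is the $q$-orthogonal sum of $\R\partial_cV$, $\R V'$ and $E$. As $q(\partial_cV)>0$, the form $q$ is nondegenerate on $E$, with one negative direction. Take increasing finite dimensional subspaces $E_n\subset E\cap\mathcal S$ that contain a negative direction and whose union is dense in $E\cap\mH^2$. On $E_n$ the form $q$ is lorentzian.

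Define $\mA_n:E_n\to E_n$ by $q(\mA_nY,Z)=q(\mA Y,Z)=-q(Y,\mA Z)$ for $Y,Z\in E_n$. The group $e^{t\mA_n}$ preserves $q$, hence each half of the cone $\{q\le0\}$. By the Perron-Frobenius theorem for cones, $\mA_n$ has an eigenvector $Y_n$ in this cone, with a real eigenvalue $\lambda_n$.

Normalize $\|Y_n\|_0=1$, and extract a weak limit $Y\in E$. Since $q$ is coercive up to a compact form and $q(Y_n)\le0$, we have $Y\ne0$. The relation $\lambda_nq(Y_n,Z)=-q(Y_n,\mA Z)$ and the nondegeneracy of $q$ show that $(\lambda_n)$ is bounded along this subsequence. In the limit,
\[
\lambda q(Y,Z)+q(Y,\mA Z)=0\quad\text{for all }Z\in E\cap\mH^2 .
\]
By \eqref{rel} this also holds for $Z=V'$ and $Z=\partial_cV$, hence on all of $\mH^2$. So $\Phi=LY\ne0$ solves $LJ\px\Phi=\lambda\Phi$, and $\Phi\in\mH^\infty$ by ellipticity.

If $\lambda=0$, then $J\px\Phi\in\R V'$, so $\Phi\in\R p$ and $Y\in\mathrm{span}(\partial_cV,V')\cap E=\{0\}$. Therefore $\lambda\ne0$, and $J\px\Phi$ is an eigenfunction of $\mA$. Its reflection in $x$ is an eigenfunction for $-\lambda$, because the soliton is even.

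The eigenvalue equation is a first order differential system for $(r,r',r'',u)$, whose coefficients converge exponentially at infinity. The limit of $L$ has a positive definite symbol, so the symbol of the limit of $\mA$ has purely imaginary eigenvalues. As $\lambda$ is real and nonzero, the limiting system is hyperbolic. Its $L^2$ solution therefore decays exponentially, with all its derivatives.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aud} C. Audiard, Existence of multi-traveling waves in capillary fluids, arXiv:1809.01454.
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, On the well-posedness for the Euler-Korteweg model in several space dimensions, Indiana Univ. Math. J. 56 (2007), 1499--1579.
\bibitem{BDDJ} S. Benzoni-Gavage, R. Danchin, S. Descombes, D. Jamet, Structure of Korteweg models and stability of diffuse interfaces, Interfaces Free Bound. 7 (2005).
\bibitem{BGS} F. B\'ethuel, P. Gravejat, D. Smets, Stability in the energy space for chains of solitons of the one-dimensional Gross-Pitaevskii equation, Ann. Inst. Fourier 64 (2014).
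\bibitem{CSZ} D. Cao, Y. Su, D. Zhang, On uniqueness of multi-bubble blow-up solutions and multi-solitons to $L^2$-critical nonlinear Schr\"odinger equations, arXiv:2105.14554.
\bibitem{CJ} G. Chen, J. Jendrej, Asymptotic stability and classification of multi-solitons for Klein-Gordon equations, arXiv:2301.10279.
\bibitem{Com} V. Combet, Multi-soliton solutions for the supercritical gKdV equations, Comm. Partial Differential Equations 36 (2011).
\bibitem{CF} R. C\^ote, X. Friederich, On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations, arXiv:2006.10987.
\bibitem{CMM} R. C\^ote, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat. Iberoam. 27 (2011).
\bibitem{LT} S. Le Coz, T.-P. Tsai, Finite and infinite soliton and kink-soliton trains of nonlinear Schr\"odinger equations, arXiv:1409.8379.
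\bibitem{Mar} Y. Martel, Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations, Amer. J. Math. 127 (2005).
\bibitem{MM06} Y. Martel, F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).
\bibitem{MM16} Y. Martel, F. Merle, Construction of multi-solitons for the energy-critical wave equation in dimension 5, Arch. Ration. Mech. Anal. 222 (2016).
\bibitem{MM26} Y. Martel, F. Merle, Classification of multi-solitons in one sense of time for the 5D energy-critical wave equation, arXiv:2609.09967.
\bibitem{Mer} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990).
\bibitem{MRT} M. Ming, F. Rousset, N. Tzvetkov, Multi-solitons and related solutions for the water-waves system, SIAM J. Math. Anal. 47 (2015).
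\end{thebibliography}
\end{document}
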